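\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\bR{{\bf R}}
\newcommand\SI{{\bf S}}
\newcommand\dev{{\bf dev}}
\newcommand\Bd{\operatorname{bd}}
\newcommand\clo{\operatorname{Cl}}
\newcommand\che{\check}
\newcommand\ovl{\overline}
\newcommand\vth{\vartheta}
\newcommand\ra{\rightarrow}
\newcommand\emp{\emptyset}
\newcommand\cC{{\mathcal C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real projective manifolds that are not $(n-1)$-convex]
{A short proof of Choi's theorem on real projective manifolds
that are not $(n-1)$-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi proved that a compact real projective $n$-manifold which is not
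$(n-1)$-convex includes a concave affine $n$-submanifold or a two-faced
$(n-1)$-submanifold. Both are built from $n$-crescents in the completion
of the holonomy cover. We give a short, self-contained proof. We treat
the interior of a crescent as a connected component of the set where a
linear form is positive, so that limits and intersections of crescents
are controlled by connectedness. A crescent exists because a certain
limit of normalized matrices has rank one.
\end{abstract}

\maketitle

\section{Introduction}

A {\em real projective structure} on an $n$-manifold $M$ is an atlas with
values in $\bR P^n$ whose coordinate changes are locally projective.
Continuing one chart along paths gives a developing map, which we lift to
the sphere $\SI^n$. The smallest cover of $M$ on which this map is
defined is the {\em holonomy cover} $M_h$. Throughout, $n \geq 2$.

The best understood examples are the quotients of convex domains, such as
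hyperbolic manifolds. Many others are not convex (see \cite{ST}). Choi
showed that a closed real projective surface of negative Euler
characteristic can nevertheless be cut into convex pieces \cite{C1}. In
higher dimensions he worked with a weaker kind of convexity, due to
Carri\`ere \cite{Car}. The main theorem of \cite{C2}, a paper later
expanded into the memoir \cite{C3}, describes what happens when this
convexity fails. It underlies his convex and concave decomposition and
its applications to affine $3$-manifolds \cite{C4}, \cite{C5}.

Let $T$ be an $n$-simplex with interior $T^o$, let $F$ be one of its
sides, and let $E$ be the union of the others. One calls $M$
{\em $(n-1)$-convex} if all projective immersions $T^o \cup E \ra M$
extend over $T$.

\begin{thm}[Main; Choi]\label{thm:main}
Let $M$ be a compact real projective $n$-manifold whose boundary is empty
or convex, for instance totally geodesic. Assume that $M$ is not
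$(n-1)$-convex. Then there is a compact concave affine $n$-submanifold of
type I or II in $M$, or a nonempty two-faced $(n-1)$-submanifold in the
interior $M^o$.
\end{thm}

Roughly, an $n$-crescent is a copy of an affine half-space, or of a
hemisphere, in the completion of $M_h$, with half of its boundary at
infinity. A concave affine manifold is covered by a union of overlapping
crescents, and the two-faced submanifold is the totally geodesic
hypersurface along which two such unions touch. The precise notions are
Choi's and are recalled in Definitions \ref{defn:cres},
\ref{defn:twoface} and \ref{defn:concaff}. For type II we use his wording
in \cite{C4}, which is also the property verified in \cite{C2}; see
Remark \ref{rem:defn}.

The only earlier proof that we know is Choi's. It takes up Sections 2
to 9 and Appendix B of \cite{C2}, and draws on \cite{C1} for
intersections and limits of convex balls in the completion. Ours goes as
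follows.
\begin{itemize}
\item[(i)] In Section \ref{sec:cres} we describe a crescent inside $M_h$
itself, as a component of the set $\{\ell > 0\}$ for a linear form
$\ell$. To take a limit of such sets, we take the limit of the forms and
choose a component. This replaces the intersection and convergence theory
of convex balls, and the comparison of the completion of a submanifold
with that of $M_h$.
\item[(ii)] In Section \ref{sec:exist} we pull back a simplex that
violates $(n-1)$-convexity. An associated limit $a$ of matrices has rank
one, by the identity $a(e+v) + a(e-v) = 2a(e)$ at an extreme ray. This
gives a crescent, and replaces the cross-ratio estimates and the Cartan
decomposition of \cite{C2}.
\item[(iii)] In Sections \ref{sec:union} and \ref{sec:pfmain} we look at
the components of the union of the open crescents. Either two of them
touch, or the closure of each covers a concave affine manifold. The two
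types are handled together, and the transversal intersection theorem of
\cite[Section 5]{C2} is not used.
\end{itemize}
Appendix \ref{app:affine}, which the proof does not need, checks that the
submanifolds obtained have affine structures.

We keep Choi's overall plan, which is to pull back a simplex and then to
form unions of crescents. The convexity statement in Lemma
\ref{lem:union}(3) and the homology argument that ends Lemma
\ref{lem:hemi} are also his. Pulling back from an ideal point goes back
to Fried \cite{Fr} and Carri\`ere \cite{Car}. Singular limits of
projective maps are a classical tool (see Benz\'ecri \cite{Be}), and rank
one limits at extreme points are familiar for automorphisms of convex
domains (see for example \cite{Zi}). We use no result from these papers.

\section{Crescents and their limits in the holonomy cover}\label{sec:cres}

In this section we recall the Kuiper completion and its crescents, and
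recognize crescents by their frontiers in the holonomy cover. We then
prove the one convergence lemma that we need. Here $M$ is any connected
real projective $n$-manifold whose boundary is empty, convex or concave.
The boundary is {\em convex} if each of its points has a chart onto a
convex set, and {\em concave} if each has a chart onto a round ball with
an open convex subset removed. A totally geodesic boundary is both.

We regard $\SI^n$ both as the unit sphere and as the space of rays $[v]$
in $\bR^{n+1}$. Write $X = M_h$, and let $p: X \ra M$ be the covering map
and $\Gamma$ its deck group. The developing map $\dev: X \ra \SI^n$ is
equivariant under an injective homomorphism
$h: \Gamma \ra {\rm SL}_\pm(n+1, \bR)$. A linear form $\ell$ on
$\bR^{n+1}$ is a function on $\SI^n$, and we also write $\ell$ for the
function $\ell \circ \dev$ on $X$.

Pull back the spherical Riemannian metric by $\dev$. The completion
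$\che X$ of the resulting path metric is the {\em Kuiper completion}, and
$\dev$ extends to it. The points of $X_\infty = \che X - X$ are called
{\em ideal}. They form a closed set, since $X$ is locally compact. For
$U \subset X$, we write $\ovl U$ and $\Bd U$ for the closure and the
frontier {\em in $X$}, and $\clo(U)$ for the closure in $\che X$.

A {\em convex open set} is a nonempty open subset $U$ of the manifold
interior $X^o$ which $\dev$ maps injectively onto a convex subset of an
open hemisphere. We put $D(U) = \ovl{\dev(U)}$. Since $\dev$ does not
increase distances and segments of $\dev(U)$ lift to $U$, the map
$\dev|U$ is an isometry. Hence $\dev$ maps $\clo(U)$ isometrically onto
$D(U)$.

A {\em bihedron} is a set $\{\ell \geq 0, \alpha \geq 0\} \subset \SI^n$
given by two independent forms. Its boundary consists of two closed
$(n-1)$-hemispheres, its {\em sides}.

\begin{defn}\label{defn:cres}
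Let $U$ be a convex open set such that $D(U)$ is a bihedron or an
$n$-hemisphere. Then $R = \clo(U)$ is an {\em $n$-crescent},
{\em bihedral} or {\em hemispheric} respectively, if its boundary $R - U$
includes a closed $(n-1)$-hemisphere of ideal points but is not entirely
ideal. We call $U$ an {\em open crescent}.
\end{defn}

In the bihedral case the ideal $(n-1)$-hemisphere is necessarily a side.
In both cases $\dev$ embeds $\Bd U$ in the complementary open
$(n-1)$-hemisphere of the boundary of $D(U)$.

\begin{lem}\label{lem:crit}
A convex open set $U \neq X$ is an open crescent if and only if
\begin{itemize}
\item[(a)] there are orthonormal forms $\ell, m$ with $\ell > 0$ on $U$
and $\Bd U \subset \{\ell = 0, m \geq 0\}$, and
\item[(b)] $D(U)$ includes a great $(n-2)$-sphere.
\end{itemize}
\end{lem}
\begin{proof}
Necessity follows from the preceding paragraph. Conversely, by (b) the
closed convex cone over $D(U)$ is invariant under translation by a
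subspace of codimension two. It is thus the preimage of a plane sector of
angle at most $\pi$, and $D(U)$ is a hemisphere or a bihedron. A
hemisphere must be $\{\ell \geq 0\}$, and by (a) its part
$\{\ell = 0, m < 0\}$ is ideal. A bihedron has a side on a dense subset
of which $\ell \neq 0$, and by (a) this subset is ideal. As $X_\infty$ is
closed, we get a closed ideal $(n-1)$-hemisphere in both cases. Finally,
$\Bd U \neq \emp$ because $X$ is connected.
\end{proof}

Condition (a) implies that $U$ is {\em a component of the subset
$\{\ell > 0\}$ of $X$}.

Each $x \in X$ has a relatively compact open neighborhood $B$ which
$\dev$ maps homeomorphically onto a relatively closed subset of an open
round ball $\hat B$, with center $\dev(x)$ and radius less than $\pi/2$.
We call $B$ a {\em tiny ball} of $x$ and identify it with its image in
$\hat B$. The next lemma spares us any separate discussion of boundary
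points of $X$.

\begin{lem}\label{lem:local}
Let an open set $U \subset X^o$ meet a tiny ball $B$. If a form $\ell$ is
positive on $U$ and zero on $B \cap \Bd U$, then
\[ B \cap U = \hat B \cap \{\ell > 0\}, \qquad
B \cap \ovl U = \hat B \cap \{\ell \geq 0\}. \]
\end{lem}
\begin{proof}
The set $B \cap U$ is nonempty and open in the connected set
$\hat B \cap \{\ell > 0\}$. It is also closed there, since $B$ is closed
in $\hat B$ and $\ell = 0$ on $B \cap \Bd U$. This gives the first
equality. Taking closures in $\hat B$ gives the second.
\end{proof}

\begin{lem}\label{lem:limit}
Let $U_i$ be convex open sets, and let points $x_i \in \ovl{U_i}$
converge to $x \in X$. Suppose that there are orthonormal forms
$\ell_i, m_i$ and sets $E_i \subset X$ with
\[ \ell_i > 0 \hbox{ on } U_i, \qquad
\Bd U_i \subset \{\ell_i = 0, m_i \geq 0\} \cup E_i, \]
and that each compact subset of $X$ misses $E_i$ for all large $i$. Then,
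after passing to a subsequence, there is a convex open set $U$ such that
\begin{enumerate}
\item $U$ satisfies {\rm (a)} with $\ell = \lim \ell_i$ and
$m = \lim m_i$\/{\rm ;}
\item $x \in \ovl U$, and each point of $U$ lies in $U_i$ for all large
$i$\/{\rm ;}
\item $D(U_i) \ra D(U)$ in the Hausdorff topology.
\end{enumerate}
\end{lem}
\begin{proof}
Pass to a subsequence so that $\ell_i \ra \ell$, $m_i \ra m$ and
$D(U_i) \ra D$. The cone over $D$ is convex, and $\ell \geq 0$ on $D$.

Let $B$ be a tiny ball of $x$. For large $i$, Lemma \ref{lem:local} gives
$B \cap U_i = \hat B \cap \{\ell_i > 0\}$. So each point of the connected
set $V = \hat B \cap \{\ell > 0\}$ lies in $B \cap U_i$ for large $i$.
Since $\ell(x) \geq 0$, we have $x \in \ovl V$. Fix $y \in V$, and define
$U$ to be the component of $\{\ell > 0\} \subset X$ that includes $V$.

Any $z \in U$ is joined to $y$ by a path in $U$. For large $i$ this path
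lies in $\{\ell_i > 0\} - E_i$, and so misses $\Bd U_i$; hence
$z \in U_i$. This proves (2). It follows that $U \subset X^o$, that
$\dev|U$ is injective, and that $\dev(U)$ lies in the interior $D^o$ of
$D$.

Conversely, let $w \in D^o$. It is interior to a simplex with vertices in
$D$, so by convexity $w \in \dev(U_i)$ for large $i$. The segment from
$\dev(y)$ to $w$ therefore lifts to a path starting at $y$. As $\ell > 0$
along this path, it stays in $U$. Thus $\dev(U) = D^o$, so $U$ is a
convex open set and (3) holds.

Finally, let $z \in \Bd U$. Then $\ell(z) = 0$ by the definition of $U$.
For large $i$, a tiny ball $B'$ of $z$ meets $U_i$ and misses $E_i$, so
$B' \cap \Bd U_i = \hat B' \cap \{\ell_i = 0\}$ by Lemma \ref{lem:local}.
These sets contain points $z_i \ra z$, and
$m(z) = \lim m_i(z_i) \geq 0$.
\end{proof}

\section{The failure of $(n-1)$-convexity}\label{sec:exist}

From now on $M$ is as in Theorem \ref{thm:main}; passing to a component,
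we take it to be connected. In this section we apply Lemma
\ref{lem:limit} to translates of a simplex. The limit satisfies (a)
automatically, and linear algebra gives (b).

\begin{thm}\label{thm:exist}
$X$ is not a convex open set, and $\che X$ includes an $n$-crescent.
\end{thm}
\begin{proof}
Take a projective immersion $T^o \cup E \ra M$ that does not extend over
$T$. Its domain is star-shaped, so it lifts to $X$. The lift followed by
$\dev$ is the restriction of a projective automorphism of $\SI^n$, which
we may take to be the identity. The image of $T^o$ is then a convex open
set, and we identify its closure in $\che X$ with $T \subset \SI^n$. Thus
$T^o \cup E \subset X$, and
\[ K = T \cap X_\infty \]
is a nonempty compact subset of the relative interior $F^o$ of $F$. All
vertices of $T$ lie in $E$. If $X$ were a convex open set, it would
include their convex hull $T$. This proves the first assertion.

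Let $x \in K$ be an extreme point of the convex hull of $K$, and let
$C \subset \bR^{n+1}$ be the closed cone over this hull. As $C$ includes
no line,
\begin{equation}\label{eqn:extreme}
u, u' \in C \hbox{ and } u + u' \in \bR x \quad \Longrightarrow \quad
u, u' \in \bR x.
\end{equation}
Since $\dim F \geq 1$, the point $x$ is not interior to $K$ in $F$.
Choose $q_i \in F - K$ with $q_i \ra x$. As $M$ is compact, after passing
to a subsequence we can write $q_i = \vth_i(y_i)$ with
$\vth_i \in \Gamma$ and $y_i \ra y \in X$. No element of $\Gamma$ occurs
infinitely often, because $x$ is ideal. By proper discontinuity,
\begin{equation}\label{eqn:proper}
\vth_i(Z) \cap Z' = \emp \hbox{ for large } i, \hbox{ whenever }
Z, Z' \subset X \hbox{ are compact.}
\end{equation}
So Lemma \ref{lem:limit} applies to $U_i = \vth_i^{-1}(T^o)$,
$E_i = \vth_i^{-1}(E)$ and the points $y_i$, where
$\{\ell_i = 0, m_i \geq 0\}$ is any $(n-1)$-hemisphere including
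$h(\vth_i)^{-1}(F)$. We obtain a convex open set $U$ satisfying (a) with
$\ell = \lim \ell_i$. Since $U \neq X$, it remains to prove (b).

Let $\pi_i$ and $\pi$ be the orthogonal projections of $\bR^{n+1}$ onto
$\ker \ell_i$ and $\ker \ell$, so that $\pi_i \ra \pi$. Passing to a
subsequence, we have
\[ a_i := \frac{h(\vth_i)\, \pi_i}{\| h(\vth_i)\, \pi_i \|}
\longrightarrow a \neq 0. \]
The image of each $a_i$ is the linear span of $F$. Put $e = \dev(y)$.
Since $\ell_i(y_i) = 0$, we have $\pi(e) = e$, and $a_i(\dev(y_i))$ is a
positive multiple of $q_i$. Hence $a(e) \in \bR x$.

We claim that $a(w) \in C$ for all vectors $w$ near $e$. Let $B$ be a
tiny ball of $y$, and let $w$ be so near $e$ that $[\pi(w)] \in \hat B$.
For large $i$, the point $[\pi_i(w)]$ lies in
$\hat B \cap \{\ell_i = 0\}$, and so in $B \cap \ovl{U_i}$ by Lemma
\ref{lem:local}. Its image under $\vth_i$ is the point $[a_i(w)]$ of $T$.
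By \eqref{eqn:proper} these images leave every compact subset of $X$, so
they accumulate only on $K$. Thus $a(w) = 0$ or $[a(w)] \in K$, which
proves the claim.

For every small vector $v$, both terms on the left of
\[ a(e+v) + a(e-v) = 2a(e) \]
lie in $C$. By \eqref{eqn:extreme}, $a(v) \in \bR x$. So $a$ has rank
one: $a(w) = \lambda(w)\, x$ for a nonzero form $\lambda$.

Suppose that $\lambda(w) > 0$. Then $[a_i(w)] \ra x$ within the great
sphere spanned by $F$. Since $x \in F^o$, for large $i$ we have
$[a_i(w)] \in F$, and hence $[\pi_i(w)] \in D(U_i)$. Therefore $\pi(w)$
lies in the closed cone over $D(U)$. By continuity the same is true when
$\lambda(w) = 0$. So this cone includes the subspace
$\ker \ell \cap \ker \lambda$, of dimension at least $n-1$. This is (b),
and $U$ is an open crescent by Lemma \ref{lem:crit}.
\end{proof}

\section{Unions of crescents and the two-faced submanifold}
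\label{sec:union}

In this section we study the components of the union of the open
crescents. Their closures are manifolds with concave boundary, and two of
them can touch only along a totally geodesic hypersurface.

If there is a hemispheric crescent, let $\cC$ be the set of hemispheric
open crescents; we call this {\em type I}. Otherwise let $\cC$ be the set
of all open crescents; this is {\em type II}. In either case $\cC$ is
$\Gamma$-invariant, and it is nonempty by Theorem \ref{thm:exist}. Put
\[ \Omega = \bigcup_{U \in \cC} U. \]
Two crescents with interiors in $\cC$ are {\em equivalent} if their
interiors are joined by a finite chain of members of $\cC$, each meeting
the next. This just says that the interiors lie in the same component of
$\Omega$. The union of the crescents equivalent to $R$ is denoted by
$\Lambda(R)$.

\begin{lem}\label{lem:union}
Let $W$ be a component of $\Omega$, and $R$ a crescent whose interior
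belongs to $\cC$ and lies in $W$.
\begin{enumerate}
\item The components of $\Omega$ form a locally finite family in $X$.
\item $\ovl W$ is the union of the sets $\ovl U$ with $U \in \cC$ and
$U \subset W$. That is, $\ovl W = \Lambda(R) \cap X$.
\item $\ovl W$ is a topological $n$-submanifold with concave or empty
boundary.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $x_i \in U_i \in \cC$ and $x_i \ra x \in X$. Lemma
\ref{lem:limit}, with $E_i = \emp$, gives a convex open set $U$ that
satisfies (a), has $x$ in its closure, and meets $U_i$ for infinitely
many $i$. Property (b) passes to Hausdorff limits, and so does being a
hemisphere. As $U \neq X$, we have $U \in \cC$. Hence infinitely many
$U_i$ lie in the same component of $\Omega$ as $U$. This proves (1)
and (2).

Let $B$ be a tiny ball. By (2) and Lemma \ref{lem:local}, the open set
$\hat B - (B \cap \ovl W)$ is the intersection of $\hat B$ with a family
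of hemispheres $\{\ell < 0\}$, and so is convex. Near a point of its
frontier, the complement of an open convex set is the region under the
graph of a convex function. This proves (3).
\end{proof}

If open crescents $U$ and $U'$ meet, and $\ell$ and $\ell'$ are their
forms from (a), then
\begin{equation}\label{eqn:overlap}
\ovl U \cap \{\ell' > 0\} \subset U', \qquad
\ovl{U'} \cap \{\ell > 0\} \subset U.
\end{equation}
Indeed, $\ovl U \cap \{\ell' > 0\}$ is connected, since the convex set
$U \cap \{\ell' > 0\}$ is dense in it, and it meets the component $U'$ of
$\{\ell' > 0\}$. It follows from \eqref{eqn:overlap} that $\dev$ is
injective on $U \cup U'$.

\begin{lem}\label{lem:hemi}
In type I, each component of $\Omega$ is a single open crescent.
\end{lem}
\begin{proof}
Suppose that distinct $U, U' \in \cC$ meet. They are components of
$\{\ell > 0\}$ and $\{\ell' > 0\}$, so $\ell' \neq \pm \ell$. By
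\eqref{eqn:overlap}, $U' \cap \{\ell = 0\} \subset \Bd U$. Thus
$\dev(\Bd U)$ includes the open $(n-1)$-hemisphere
$\{\ell = 0, \ell' > 0\}$. It also lies in an open $(n-1)$-hemisphere, so
it equals this one. Now \eqref{eqn:overlap} gives $\Bd U \subset U'$, and
symmetrically $\Bd U' \subset U$. Hence $U \cup U'$ is open and closed,
and equals $X$.

So $M$ is closed, and $\dev$ identifies $X$ with the complement of the
bihedron $\{\ell \leq 0, \ell' \leq 0\}$. In particular $X$ is
contractible. The group $\Gamma$ permutes the two sides of the bihedron,
so a subgroup $\Gamma'$ of index at most two preserves $U$. The inclusion
$U/\Gamma' \ra X/\Gamma'$ is then a homotopy equivalence from a
noncompact connected $n$-manifold to a closed one. Comparing
$H_n(\,\cdot\,; {\bf Z}/2)$ gives a contradiction.
\end{proof}

For $W$ and $R$ as in Lemma \ref{lem:union}, put $b(W) = \Bd W$ in
type I; this is the non-ideal part of the boundary of $R$. In type II put
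$b(W) = \Bd \ovl W$; this is the part in $X$ of the frontier of
$\Lambda(R)$.

\begin{defn}\label{defn:twoface}
A component of $b(W)$ is {\em copied} if it is also a component of
$b(W')$ for a component $W' \neq W$ of $\Omega$. The {\em two-faced
submanifold} of $M$, of type I or II, is the image under $p$ of the union
of all copied components.
\end{defn}

\begin{prop}\label{prop:twoface}
Let $A$ be the set of points lying in the closures of two different
components of $\Omega$. Then $p(A)$ is the two-faced submanifold. If it
is nonempty, it is a closed embedded totally geodesic $(n-1)$-manifold in
$M^o$, and each of its components is covered by a domain in $\bR^{n-1}$.
\end{prop}
\begin{proof}
Let $x \in \ovl W \cap \ovl{W'}$ with $W \neq W'$, and let $B$ be a tiny
ball of $x$. By Lemma \ref{lem:union}(2), $x \in \ovl U \cap \ovl{U'}$
for members $U \subset W$ and $U' \subset W'$ of $\cC$. By Lemma
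\ref{lem:local}, these meet $B$ in $\hat B \cap \{\ell > 0\}$ and
$\hat B \cap \{\ell' > 0\}$. The two sets are disjoint, and the center of
$\hat B$ is in the closure of both. So they are opposite open halves of
$\hat B$. In particular $B = \hat B$ and $x \in X^o$. Moreover, the halves
are $B \cap W$ and $B \cap W'$, and no third component of $\Omega$ meets
$B$. Consequently each of the sets
\[ A, \quad \ovl W \cap \ovl{W'}, \quad b(W), \quad b(W'), \quad \Bd U \]
meets $B$ in the same disk $\hat B \cap \{\ell = 0\}$.

It follows that $\ovl W \cap \ovl{W'}$ is an open and closed subset of
both $b(W)$ and $b(W')$. Hence $A$ is the union of the copied components.
It also follows that $A$ is an embedded totally geodesic hypersurface in
$X^o$. It is $\Gamma$-invariant, and closed by Lemma \ref{lem:union}(1),
so it covers a closed embedded hypersurface in $M^o$. Finally,
$A \cap \Bd U$ is open and closed in $A$. So each component of $A$ lies
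in a single set $\Bd U$, which $\dev$ embeds in an open
$(n-1)$-hemisphere.
\end{proof}

\section{The proof of the Main Theorem}\label{sec:pfmain}

It remains to treat the case where no two components of $\Omega$ touch.

\begin{defn}\label{defn:concaff}
Let $N$ be a compact connected real projective $n$-manifold with concave
or empty boundary. It is {\em concave affine of type I} if $\che N_h$ is
a hemispheric $n$-crescent. It is {\em concave affine of type II} if
$\che N_h$ includes no hemispheric $n$-crescent and
$N_h \subset \Lambda(R)$ for a bihedral $n$-crescent $R$ in $\che N_h$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A \neq \emp$, Proposition \ref{prop:twoface} gives the two-faced
submanifold. Suppose that $A = \emp$. Let $W$ be a component of $\Omega$,
and put $L = \ovl W$. The translates of $L$ are equal or disjoint, and
they form a locally finite family. So $N = p(L)$ is closed in $M$, and
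$p: L \ra N$ is a regular covering whose deck group is the stabilizer of
$L$. By Lemma \ref{lem:union}(3), $N$ is a compact $n$-submanifold with
concave or empty boundary. Since $h$ is injective, $L$ is the holonomy
cover $N_h$.

As $L$ is closed in $X$, a convex open set lying in $L$ has the same
nonempty frontier in $L$ as in $X$. Applying Lemma \ref{lem:crit} to both
spaces, we see that the open crescents of $L$ are exactly the open
crescents of $X$ that lie in $L$.

In type I, $W$ is a hemispheric open crescent by Lemma \ref{lem:hemi}. It
is dense in $L$, so its closure in $\che L$ is all of $\che L$. Thus $N$
is concave affine of type I.

In type II, $\che L$ includes no hemispheric crescent, since $\che X$
includes none. The members of $\cC$ in $W$ give mutually equivalent
crescents of $\che L$, and these cover $L$ by Lemma \ref{lem:union}(2).
Thus $N$ is concave affine of type II.
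\end{proof}

\begin{rem}\label{rem:defn}
Definition 9.1 of the preprint \cite{C2} writes $\che N_h = \Lambda(R)$
for type II. What the proof there checks is the inclusion
$N_h \subset \Lambda(R)$, and the inclusion is the definition that Choi
gives in \cite{C4} when he summarizes \cite{C3}. It implies that
$\che N_h$ is the closure of $\Lambda(R)$. We do not claim equality
without the closure, which can fail for the manifold that both proofs
construct from a crescent.

For an example (compare Goldman \cite{Go}), the maps
\[ (x, y, z) \mapsto
(e^s x + t,\ e^{2s} y + 2 e^s t x + t^2,\ e^{-s} z + u) \]
form a copy of Sol acting simply transitively on
$Y = \{y < x^2\} \subset \bR^3$. The quotient by a lattice is a closed
manifold $N$ with $N_h = Y$. The half-spaces $\{y < 2cx - c^2\}$,
$c \in \bR$, are equivalent open crescents that cover $Y$. Every open
crescent lies in a half-space $\{y < cx + d\}$, so no crescent contains
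the ideal point reached along $(t, t^2 - 1, 0)$ as $t \ra \infty$. This
manifold is $2$-convex, but it satisfies the hypotheses of
\cite[Theorem 9.1]{C2}, from which the Main Theorem is deduced there.
\end{rem}

\appendix

\section{The affine structures}\label{app:affine}

We justify the word ``affine'', again without transversal intersections.

\begin{prop}
The interior of the manifold $N$ constructed in Section \ref{sec:pfmain}
has an affine structure compatible with its projective structure.
\end{prop}
\begin{proof}
It is enough to show that $L^o$ develops into an open hemisphere that is
invariant under the stabilizer of $L$. In type I, take $\dev(W)$.

In type II, write $D(U) = \{\ell \geq 0, \alpha \geq 0\}$ for
$U \in \cC$, where the unit form $\alpha$ vanishes on the ideal side.
Then $\alpha > 0$ on $\ovl U$. We show that $\alpha = \alpha'$ whenever
$U$ meets $U'$. Then $\alpha$ depends only on $W$, and $\{\alpha > 0\}$
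is the required hemisphere.

By \eqref{eqn:overlap}, we have
$U \cap \{\ell' > 0\} = U' \cap \{\ell > 0\} \neq \emp$. So $\alpha$ and
$\alpha'$ are positive on the same nonempty part of the convex set
$Q = \{\ell > 0, \ell' > 0\} \subset \SI^n$. If $\alpha$ has a zero in
$Q$, this forces $\alpha = \alpha'$.

Otherwise both forms are positive on $Q$, so they are nonnegative
combinations of $\ell$ and $\ell'$. On $\Bd U$ we have $\ell = 0$ and
$\alpha > 0$, hence $\ell' > 0$. By \eqref{eqn:overlap},
$\Bd U \subset U'$, and symmetrically $\Bd U' \subset U$. So
$X = U \cup U'$, and $\dev$ identifies $X$ with the preimage, under
$(\ell, \ell')$, of an open plane sector. If its angle is at most $\pi$,
then $X$ is a convex open set, contrary to Theorem \ref{thm:exist}. If
the angle is greater, a half-plane in the sector that shares an edge with
it gives a hemispheric open crescent, which type II excludes.
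\end{proof}

\end{document}
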